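\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.15cm,right=2.15cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dfc}{def}

\begin{document}

\title{On the Caffarelli--Lin partition problem in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


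\begin{abstract}
We study optimal partitions into many chambers for the first Dirichlet eigenvalue of the $p$-Laplacian in $\R^d$, for $d$ large. We prove that the optimal constant exceeds the Faber--Krahn constant by a relative amount of exact order $1/d$ if $p\in(1,\infty)$, and asymptotic to $(\log d)/d$ if $p=1$. For $p=2$, this determines the Caffarelli--Lin constant up to a bounded error and lowers Pleijel's nodal bound by a factor independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partition problems}

For $p\in(1,\infty)$, let $\lambda_{1,p}(F)$ be the first Dirichlet eigenvalue of the $p$-Laplacian on a set $F\subset\R^d$, and let $\lambda_{1,1}(F)=h(F)$ be the Cheeger constant of $F$. Given a bounded open set $\Omega$, one looks for $N$ disjoint subsets of $\Omega$, called \emph{chambers}, whose eigenvalues are jointly as small as possible. In the formulation of Saracco and Stefani~\cite{SS24}, the vector of the eigenvalues is evaluated by a \emph{reference function} $\Phi$, and the problem reads
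\begin{equation}\label{eqi:L}
\tag{$\LL_p$}
\LL^{\Phi,N}_{1,p}(\Omega)=\inf\big\{\Phi\big(\lambda_{1,p}(E_1),\dots,\lambda_{1,p}(E_N)\big): E_1,\dots,E_N\subset\Omega\ \text{disjoint}\big\}.
\end{equation}
The classical choices for $\Phi$ are the arithmetic mean and the maximum, see~\cite{CL07,HHT09} for $p=2$ and~\cite{Car17,BP18} for $p=1$.

\subsection{The Caffarelli--Lin problem}

When $N\to\infty$, the value of~\eqref{eqi:L} grows like $(N/|\Omega|)^{p/d}$. The problem raised for $p=2$ by Caffarelli and Lin~\cite{CL07} is to find the constant in front of this power. To treat all the natural choices at once, we set
\begin{equation}\label{eqi:ell}
\begin{split}
\ell^-_{d,p}&=\inf_\Omega\ \liminf_{N\to\infty}\ \Big(\frac{|\Omega|}{N}\Big)^{\frac pd}\LL^{\mathrm{mean},N}_{1,p}(\Omega),\\
\ell^+_{d,p}&=\sup_\Omega\ \limsup_{N\to\infty}\ \Big(\frac{|\Omega|}{N}\Big)^{\frac pd}\LL^{\max,N}_{1,p}(\Omega),
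\end{split}
\end{equation}
where $\Omega$ runs over the non-empty, bounded, open subsets of $\R^d$. The inequalities of Faber--Krahn and Jensen give
\begin{equation}\label{eqi:FK}
\lambda^*_{d,p}\le\ell^-_{d,p}\le\ell^+_{d,p},
\end{equation}
where $\lambda^*_{d,p}$ is the eigenvalue of the ball of unit volume. Since balls do not tile space, the question is how far the constants~\eqref{eqi:ell} are from $\lambda^*_{d,p}$.

\subsection{Previous results and main aim}

For $p=2$, the existence of the limit for the mean is studied in~\cite{GL22}, and rates of convergence in the plane in~\cite{Cen26}. In the plane, the constant is expected to be the eigenvalue of the regular hexagon. This is proved in~\cite{BF19} for $p=1$ and the maximum. For convex chambers, see~\cite{BFVV18} and the recent~\cite{Li26}.

Much less is known when $d$ is large. From below, Bourgain~\cite{Bou15} and Steinerberger~\cite{Ste14} (see also~\cite{Don14}) improved on the Faber--Krahn bound for $p=2$, in order to lower the constant in Pleijel's theorem on nodal domains~\cite{Ple56,BM82}. Their method rests on the stability of the Faber--Krahn inequality in a fixed dimension, and it does not provide a gain that is uniform in~$d$. From above, the obvious competitors lose a constant factor. Cubes give $\ell^+_{d,2}\le\pi^2d$, whereas $\lambda^*_{d,2}\sim\pi ed/2$. Packings of balls also lose a constant factor, because their density is exponentially small~\cite{KL78}. For the related problem of convex lattice tiles of least surface area, Novaga and Song~\cite{NS26} proved that a constant factor is really lost with respect to the ball, and that it tends to $\sqrt2$.

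Our aim is to find the exact order of the gap in~\eqref{eqi:FK} as $d\to\infty$. For every $p\in(1,\infty)$ and all large $d$, we prove that
\begin{equation}\label{eqi:main_p}
1+\frac{c_p}{d}\le\frac{\ell^-_{d,p}}{\lambda^*_{d,p}}\le\frac{\ell^+_{d,p}}{\lambda^*_{d,p}}\le1+\frac{C_p}{d},
\end{equation}
with $0<c_p\le C_p$ depending on $p$ only. Cheeger clusters behave differently, namely
\begin{equation}\label{eqi:main_1}
\frac{\ell^\pm_{d,1}}{\lambda^*_{d,1}}=1+\frac{\log d+O(\log\log d)}{d}.
\end{equation}
For $p=2$, the estimate~\eqref{eqi:main_p} says that the Caffarelli--Lin constant exceeds the Faber--Krahn constant by an amount lying between two positive absolute constants. As a consequence, Pleijel's bound can be lowered by a factor that does not depend on $d$, and optimal partitions cannot lower it by more than such a factor. We do not identify the best constants in~\eqref{eqi:main_p}, and our results give no information on the hexagonal conjecture in the plane.

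The idea we take from~\cite{SS24} is that, whatever $\Phi$ is, one can move chamber by chamber between sets, functions with disjoint supports, and clusters of finite perimeter, the clusters being recovered as superlevel sets. We use this passage in both directions. For the lower bound, a good partition has superlevel sets that are almost isoperimetric, and we prove that such sets pack with small density, uniformly in $d$. For the upper bound, we let the eigenfunctions of balls overlap and then separate their supports. The use of Gaussian smoothing, rearrangement and random lattices is inspired by~\cite{NS26}. The Gaussian multi-bubble theorem, on which~\cite{NS26} relies, plays no role here.

\subsection{Organization of the paper}

Section~\ref{sec:notation} collects the definitions and the known results we use. In Section~\ref{sec:density}, we bound the density of clusters with almost round chambers. The lower bounds in~\eqref{eqi:main_p} and~\eqref{eqi:main_1} are proved in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}. In Section~\ref{sec:asymptotics}, we state the resulting expansions and the application to nodal domains.

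\section{Notation and definitions}\label{sec:notation}

\subsection{Notation}

We always assume $d\ge2$. All sets are measurable, and $\Omega\subset\R^d$ is non-empty, bounded and open. We write $B_r$ for the open ball of radius $r$ centered at the origin, $\omega_d=|B_1|$, and $\per$ for the distributional perimeter~\cite{Mag12}. The letters $c,C$ denote positive absolute constants, and $c_p,C_p$ positive constants depending on $p$ only. Their values may change from line to line.

If $0<|E|<\infty$, the \emph{volume radius} $r(E)$ and the \emph{isoperimetric deficit} $\dfc(E)\ge0$ are defined by
\[
|E|=\omega_d\,r(E)^d,\qquad \per(E)=(1+\dfc(E))\,\frac{d}{r(E)}\,|E|.
\]

\subsection{First eigenvalues}

For a bounded set $F$ and $p\in(1,\infty)$, we let
\[
\lambda_{1,p}(F)=\inf\Big\{\int_{\R^d}|\nabla w|^p\de x: w\in W^{1,p}(\R^d),\ w=0\ \text{a.e.\ outside}\ F,\ \|w\|_{L^p}=1\Big\},
\]
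and $\lambda_{1,1}(F)=h(F)=\inf\{\per(E)/|E|:E\subset F,\ |E|>0\}$. If $\lambda_{1,p}(F)<\infty$, the \emph{spectral radius} $\varrho(F)$ is defined by $\lambda_{1,p}(B_{\varrho(F)})=\lambda_{1,p}(F)$. The Faber--Krahn inequality states that $\varrho(F)\le r(F)$. The following facts can be found in~\cite[Sects.~3.1 and~5.1]{SS24}.

\begin{proposition}\label{res:SS}
Let $F$ be bounded, $p\in[1,\infty)$ and $\lambda_{1,p}(F)<\infty$. The infimum defining $\lambda_{1,p}(F)$ is attained, by a non-negative function if $p>1$ and by a set if $p=1$. Moreover, $\lambda_{1,p}(F)\ge(h(F)/p)^p$.
\end{proposition}

\subsection{\texorpdfstring{$N$}{N}-sets and reference functions}

We adopt the terminology of~\cite{SS24}.

\begin{definition}[$N$-set and $N$-cluster]
An \emph{$N$-set} of $F$ is an $N$-tuple of subsets of $F$ with positive measure and negligible pairwise intersections. It is an \emph{$N$-cluster} if all these subsets have finite perimeter.
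\end{definition}

The infimum in~\eqref{eqi:L} is taken over the $N$-sets of $\Omega$ whose chambers have finite eigenvalues. By Proposition~\ref{res:SS}, we can shrink each chamber without changing its eigenvalue, so that
\begin{equation}\label{eq:reduced}
\begin{cases}
\per(E_i)=h(E_i)\,|E_i|,&\text{if}\ p=1,\\
E_i=\{w_i>0\}\ \text{for a minimizer $w_i\ge0$ of}\ \lambda_{1,p}(E_i),&\text{if}\ p>1.
\end{cases}
\end{equation}

\begin{definition}[Normalized reference function]
A function $\Phi\colon[0,\infty)^N\to[0,\infty)$ is \emph{normalized} if $\frac1N\sum_iv_i\le\Phi(v)\le\max_iv_i$ for every $v$.
\end{definition}

All power means of order $q\in[1,\infty]$ are normalized.

\subsection{Radial functions}

We write a radial function on $B_r$ as $w(x)=f(\sigma)$, where $\sigma=\sigma(x)=d\log(r/|x|)\in(0,\infty)$. Thus $\sigma$ measures the depth in terms of the logarithm of the volume. We have $|\nabla w|=(d/r)\,e^{\sigma/d}|f'|$ and
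\begin{equation}\label{eq:radial}
\int_{B_r}|w|^p\de x=|B_r|\int_0^\infty e^{-\sigma}|f|^p\de\sigma,
\qquad
\int_{B_r}|\nabla w|^p\de x=|B_r|\Big(\frac dr\Big)^p\int_0^\infty A\,|f'|^p\de\sigma,
\end{equation}
where $A(\sigma)=e^{-(1-p/d)\sigma}$. We shall often use that
\begin{equation}\label{eq:mu}
p^{-p}\le\Big(\frac rd\Big)^p\lambda_{1,p}(B_r)\le4.
\end{equation}
The first inequality follows from Proposition~\ref{res:SS}, since $h(B_r)=d/r$. For the second, test with $1-|x|/r$, which is at least $1/d$ on a set of measure $(1-1/d)^d|B_r|\ge|B_r|/4$.

\subsection{Gaussian measure}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. Let $\varphi$ and $G$ be the density and the distribution function of the standard Gaussian on $\R$, and let $I=\varphi\circ G^{-1}$, with $I(0)=I(1)=0$. Recall that $I''=-1/I$ and that
\begin{equation}\label{eq:mills}
b\,G(-b)\le\varphi(b)\le(b+1)\,G(-b)\qquad\text{for}\ b\ge0.
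\end{equation}
Bobkov's inequality~\cite{Bob97} states that, for every locally Lipschitz $f\colon\R^d\to[0,1]$,
\begin{equation}\label{eq:bobkov}
I\Big(\int f\de\gamma\Big)\le\int\sqrt{I(f)^2+|\nabla f|^2}\de\gamma.
\end{equation}
It contains the Gaussian isoperimetric inequality: the Gaussian perimeter of a set $S$ is at least $I(\gamma(S))$.

We denote by $g_t$ the centered Gaussian density with covariance $t\,\mathrm{Id}$, and we let $P_tf=f*g_t$. For a set $E$, putting $E^{x}=(E-x)/\sqrt t$, we have
\begin{equation}\label{eq:window}
P_t\chi_E(x)=\gamma(E^x),\qquad\sqrt t\,\nabla P_t\chi_E(x)=\int_{E^x}y\de\gamma(y).
\end{equation}

\section{Density of almost round clusters}\label{sec:density}

In this section, we show that sets of small deficit and comparable size cannot fill a large portion of space. Such a set, seen through a Gaussian window of suitable width, is close to a half-space. On the other hand, many half-spaces cannot be disjoint.

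\subsection{Distance from half-spaces}

We measure the distance from half-spaces through the barycenter, as in~\cite{Eld15,BBJ17}.

\begin{definition}[Defect]
The \emph{defect} of a set $S$ with $0<\gamma(S)<1$ is
\[
D(S)=I(\gamma(S))-\Big|\int_Sy\de\gamma(y)\Big|.
\]
\end{definition}

Let $\nu$ be a unit vector pointing in the direction of $\int_Sy\de\gamma$ (any unit vector, if this integral vanishes). Let $b\in\R$ satisfy $G(-b)=\gamma(S)$, and let $H=\{y\cdot\nu>b\}$. Since $\gamma(H)=\gamma(S)$ and $\int_Hy\cdot\nu\de\gamma=I(\gamma(S))$, we get
\begin{equation}\label{eq:defect}
D(S)=\int(\chi_H-\chi_S)(y\cdot\nu-b)\de\gamma=\int_{H\triangle S}|y\cdot\nu-b|\de\gamma\ge0.
\end{equation}

The next lemma shows that the deficit controls the average defect \emph{linearly}, which is essential for~\eqref{eqi:main_1}. The comparison with the ball and the two estimates for the ball in its proof are those of~\cite[Sect.~2.2]{NS26}. We repeat them for completeness.

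\begin{lemma}[Deficit controls defect]\label{res:flat}
Let $E$ have finite perimeter and $0<|E|<\infty$. Let $r=r(E)$, $t>0$ and $u=P_t\chi_E$. Then:
\begin{enumerate}[label=(\roman*)]
\item\label{it:iso} $\displaystyle\int_{\R^d}I(u)\de x\le\sqrt t\,\per(E)$;
\item\label{it:L2} $\displaystyle\int_{\R^d}u^2\de x\le|E|\Big(1+\frac{dt}{2r^2}\Big)^{-d/2}$;
\item\label{it:flat} $\displaystyle\int_{\R^d}D(E^x)\de x\le4\sqrt t\,\frac dr\,|E|\Big(\dfc(E)+\frac1d+\frac{dt}{r^2}\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $\R^d$.

\textit{Proof of~\ref{it:iso}}. The Gaussian perimeter of $E^x$ equals $\sqrt t\int_{\partial^*E}g_t(y-x)\de\HH^{d-1}(y)$, and it is at least $I(u(x))$. It is enough to integrate in $x$.

\textit{Proof of~\ref{it:L2}}. By the Riesz rearrangement inequality~\cite[Th.~3.7]{LL01},
\[
\int u^2\de x=\int_E\int_Eg_{2t}(x-y)\de x\de y\le\mathbb E\,\big|B_r\cap(B_r+\sqrt{2t}\,Z)\big|.
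\]
The set $B_r\cap(B_r+z)$ lies in a ball of radius $(r^2-|z|^2/4)_+^{1/2}$, so its measure is at most $|E|\exp(-d|z|^2/(8r^2))$. Taking the expectation gives~\ref{it:L2}.

\textit{Proof of~\ref{it:flat}}. Let $U=P_{2t}\chi_E$ and $V=P_{2t}\chi_{B_r}$. We apply~\eqref{eq:bobkov} to $y\mapsto u(x+\sqrt t\,y)$ and integrate in $x$, obtaining
\[
\int I(U)\de x\le\int\sqrt{I(u)^2+t|\nabla u|^2}\de x.
\]
By~\eqref{eq:window} and~\eqref{eq:defect}, $D(E^x)=I(u)-\sqrt t\,|\nabla u|\ge0$. For $0\le\beta\le\alpha$, convexity gives $\sqrt{\alpha^2+\beta^2}\le\sqrt2\,\alpha-(\sqrt2-1)(\alpha-\beta)$. Together with~\ref{it:iso}, this yields
\begin{equation}\label{eq:two_scales}
(\sqrt2-1)\int D(E^x)\de x\le\sqrt{2t}\,\per(E)-\int I(U)\de x.
\end{equation}

It remains to bound the last integral from below. For $\tau\in(0,1)$, let $B$ be the centered ball with $|B|=|\{U>\tau\}|$. The Riesz inequality gives
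\[
\int(U-\tau)_+\de x\le\int_B(V-\tau)\de x\le\int(V-\tau)_+\de x.
\]
Since $\int U=\int V=|E|$ and
\[
I(v)=\int_0^1\big((1-\tau)v-(v-\tau)_+\big)\frac{\de\tau}{I(\tau)}\qquad\text{for}\ v\in[0,1],
\]
with a non-negative integrand, it follows that $\int I(U)\ge\int I(V)$. Moreover, $I(V)\ge\sqrt{2t}\,|\nabla V|$, again by~\eqref{eq:window} and~\eqref{eq:defect}.

The function $V$ is radially decreasing, and $V/|E|$ is the density of $Y=X+\sqrt{2t}\,Z$, with $X$ uniform in $B_r$ and independent of $Z$. Integrating by parts and using Jensen's inequality,
\[
\int|\nabla V|\de x=(d-1)\,|E|\,\mathbb E\frac1{|Y|}\ge\frac{(d-1)\,|E|}{\sqrt{r^2+2dt}}\ge\frac dr\,|E|\Big(1-\frac1d-\frac{dt}{r^2}\Big).
\]
We insert these bounds in~\eqref{eq:two_scales} and conclude, as $\sqrt2/(\sqrt2-1)<4$.
\end{proof}

\subsection{Disjoint sets in Gauss space}

We now show that many disjoint sets must have a definite total defect. As in Rankin's bound for spherical codes~\cite{Ran55}, the reason is that many unit vectors cannot form markedly obtuse angles with one another.

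\begin{lemma}[Overlap of half-spaces]\label{res:overlap}
Let $a\ge1$, and let $S_1,\dots,S_n$ have negligible pairwise intersections, with $v_i=\gamma(S_i)\in[G(-a),1)$. Then
\begin{equation}\label{eq:overlap}
\Big(\sum_iv_i\Big)^2\le Ca^3\sum_iD(S_i)+Ca^2\sum_iv_i^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\sum_iv_i\le1$ and $D=\sum_iD(S_i)$. If some $v_i$ exceeds $1/2$, then~\eqref{eq:overlap} holds with $C=4$. So we assume that $v_i=G(-b_i)$ with $b_i\in[0,a]$. Let $\nu_i$ be the unit vector associated with $S_i$ in~\eqref{eq:defect}, and set
\[
H_i=\Big\{y\cdot\nu_i>b_i+\frac1a\Big\},\qquad K_i=\Big\{y\cdot\nu_i>b_i+\frac6a\Big\}\subset H_i.
\]
By~\eqref{eq:defect},
\begin{equation}\label{eq:miss}
\gamma(H_i\setminus S_i)\le aD(S_i).
\end{equation}
For $\eps>0$ we have $G(-b_i-\eps)=\int_{b_i}^\infty\varphi(y)e^{-\eps y-\eps^2/2}\de y$. Using Jensen's inequality and~\eqref{eq:mills} for the lower bound, we get
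\[
e^{-\eps(b_i+1)-\eps^2/2}\,v_i\le G(-b_i-\eps)\le e^{-\eps^2/2}\,v_i.
\]
In particular,
\begin{equation}\label{eq:tails}
\gamma(K_i)\ge e^{-30}v_i,\qquad G\Big(-b_i-\frac1a\Big)-G(-b_i-3)\ge\big(e^{-5/2}-e^{-9/2}\big)v_i\ge\frac{v_i}{15}.
\end{equation}

\textit{Step 1: many pairs are not markedly obtuse}. Let $J_i=\{j\ne i:\nu_i\cdot\nu_j\ge-a^{-2}\}$ and $M=\sum_i\sum_{j\in J_i\cup\{i\}}v_iv_j$. Then
\[
0\le\Big|\sum_iv_i\nu_i\Big|^2\le M-a^{-2}(m^2-M),
\]
so that $M\ge m^2/(2a^2)$. Therefore
\begin{equation}\label{eq:pairs}
\sum_i\sum_{j\in J_i}v_iv_j\ge\frac{m^2}{2a^2}-\sum_iv_i^2.
\end{equation}

\textit{Step 2: such pairs overlap}. Fix $i$ and let $K=\bigcup_{j\in J_i}K_j$. As the sets $S_j$ are disjoint, \eqref{eq:miss} and~\eqref{eq:tails} give
\[
\gamma(K)\ge\sum_{j\in J_i}\gamma(K_j\cap S_j)\ge e^{-30}\sum_{j\in J_i}v_j-aD.
\]
Let $T$ be the set of those $z\in\nu_i^\perp$ such that $z+\tau\nu_i\in K$ for some $\tau\in[-a,b_i]$. The complement of this interval has Gaussian measure $G(-a)+G(-b_i)\le2v_i$. Hence the Gaussian measure of $T$ in $\nu_i^\perp$ is at least $\gamma(K)-2v_i$.

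Let $z\in T$, and choose $\tau\in[-a,b_i]$ and $j\in J_i$ with $z+\tau\nu_i\in K_j$. For every $\tau'\in(b_i+1/a,b_i+3)$ we have $0<\tau'-\tau\le5a$, and thus
\[
(z+\tau'\nu_i)\cdot\nu_j>b_j+\frac6a-\frac{5a}{a^2}=b_j+\frac1a.
\]
This means that $z+\tau'\nu_i\in H_i\cap H_j$. By Fubini's theorem and~\eqref{eq:tails},
\begin{equation}\label{eq:hit}
\gamma\Big(H_i\cap\bigcup_{j\ne i}H_j\Big)\ge\frac{v_i}{15}\Big(e^{-30}\sum_{j\in J_i}v_j-aD-2v_i\Big).
\end{equation}

\textit{Step 3: conclusion}. Suppose that a point belongs to exactly $k\ge2$ of the half-spaces $H_i$. Outside a negligible set, it then belongs to at least $k-1\ge k/2$ of the sets $H_i\setminus S_i$. By~\eqref{eq:miss}, the sum over $i$ of the left-hand sides of~\eqref{eq:hit} is therefore at most $2aD$. Since $m\le1$, we obtain
\[
e^{-30}\sum_i\sum_{j\in J_i}v_iv_j\le31\,aD+2\sum_iv_i^2,
\]
and~\eqref{eq:overlap} follows from~\eqref{eq:pairs}.
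\end{proof}

\subsection{The density bound}

For a set $F$ with $0<|F|<\infty$, we let
\[
\kappa(F,t)=\frac1{|F|}\int_{\R^d\setminus F}P_t\chi_F\de x.
\]
This term accounts for boundary effects. Since $P_t\chi_F\to\chi_F$ in $L^1$ as $t\to0^+$, for each fixed $t>0$ we have
\begin{equation}\label{eq:kappa}
\kappa(RF,t)=\kappa(F,t/R^2)\to0\qquad\text{as}\ R\to\infty.
\end{equation}

\begin{theorem}[Density bound]\label{res:density}
Let $s\in[1,d]$, $\eta\in[0,1]$ and $0<|F|<\infty$. If $(E_1,\dots,E_n)$ is an $n$-cluster of $F$ with $r(E_i)\in[\frac12,2]$ and $\dfc(E_i)\le\eta$ for every $i$, then
\[
\frac1{|F|}\sum_i|E_i|\le C\Big(s^2\eta+\frac{s^3}{d}+s\,e^{-s/32}\Big)+4\,\kappa\Big(F,\frac s{d^2}\Big).
\]
\end{theorem}

\begin{proof}
Let $t=s/d^2$, $a=8\sqrt s$, $u_i=P_t\chi_{E_i}$, $\kappa=\kappa(F,t)$ and $\sum_i|E_i|=\delta|F|$. We may assume $\delta>4\kappa$. By Lemma~\ref{res:flat},
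\begin{equation}\label{eq:three}
\begin{gathered}
\int I(u_i)\de x\le4\sqrt s\,|E_i|,\qquad\int u_i^2\de x\le e^{-s/32}|E_i|,\\
\int D(E_i^x)\de x\le8\sqrt s\,\Big(\eta+\frac{5s}d\Big)|E_i|.
\end{gathered}
\end{equation}
Let $m(x)$ be the sum of the values $u_i(x)$ that are at least $G(-a)$. Where $u_i<G(-a)$, we have $I(u_i)\ge au_i$ by~\eqref{eq:mills}. Hence the first bound in~\eqref{eq:three} shows that this region carries at most half of $\int u_i=|E_i|$. Since $m\le P_t\chi_F$, we deduce that
\[
\int_Fm\de x\ge\Big(\frac\delta2-\kappa\Big)|F|\ge\frac\delta4\,|F|.
\]
For each $x$, we apply Lemma~\ref{res:overlap} to the sets $E_i^x$ of Gaussian measure at least $G(-a)$. Integrating in $x$, and using the Cauchy--Schwarz inequality and~\eqref{eq:three}, we find
\[
\frac{\delta^2}{16}\,|F|\le\int_Fm^2\de x\le C\Big(s^2\Big(\eta+\frac sd\Big)+s\,e^{-s/32}\Big)\,\delta\,|F|.
\]
Dividing by $\delta|F|$ completes the proof.
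\end{proof}

\section{Lower bound on the partition constants}\label{sec:lower}

\subsection{From functions to clusters}

For $p>1$, a chamber need not have finite perimeter, so we apply Theorem~\ref{res:density} to superlevel sets. Looking for an almost round superlevel set is a standard step in stability proofs for the Faber--Krahn inequality, see~\cite{FMP09}. The point of the next lemma is that its constants do not depend on $d$.

\begin{lemma}[Almost round superlevel set]\label{res:level}
For every $p\in(1,\infty)$ there is $\eps_p\in(0,\frac12]$ with the following property. Let $d\ge p$ and $\eta\in(0,1]$. Let $E=\{w>0\}$ be bounded, where $w\ge0$ is a minimizer of $\lambda_{1,p}(E)$. If
\begin{equation}\label{eq:near_FK}
\varrho(E)^d>e^{-\eps_p\eta}\,r(E)^d,
\end{equation}
then there is $\tau>0$ such that $|\{w>\tau\}|\ge|E|/e$ and $\dfc(\{w>\tau\})\le\eta$.
\end{lemma}

\begin{proof}
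Let $r=r(E)$, $\eps=\eps_p\eta$ and $\mu=(r/d)^p\lambda_{1,p}(E)$. By~\eqref{eq:near_FK} and~\eqref{eq:mu}, $\mu\le4e^{p\eps/d}\le4e$. Let $w^*=f(\sigma)$ be the symmetric decreasing rearrangement of $w$, written on $B_r$. The function $f$ is non-decreasing and locally absolutely continuous on $[0,\infty)$, with $f(0)=0$.

We use the P\'olya--Szeg\H o inequality in its form for single levels (see~\cite[Sect.~3]{CF02} and~\cite{FMP09}): for a.e.\ $\tau\in(0,\operatorname{ess\,sup}w)$,
\[
\int_{\partial^*\{w>\tau\}}|\nabla w|^{p-1}\de\HH^{d-1}\ge\big(1+\dfc(\{w>\tau\})\big)^p\int_{\partial\{w^*>\tau\}}|\nabla w^*|^{p-1}\de\HH^{d-1}.
\]
Assume that the conclusion fails. For $0<\tau<f(1)$ we have $|\{w>\tau\}|\ge|E|/e$, so the deficit of $\{w>\tau\}$ exceeds $\eta$. Put $X=\int_0^1A\,(f')^p\de\sigma$. The coarea formula and~\eqref{eq:radial} give
\begin{equation}\label{eq:stiff}
\int_0^\infty A\,(f')^p\de\sigma+\eta X\le\mu\int_0^\infty e^{-\sigma}f^p\de\sigma.
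\end{equation}

We spend the extra energy $\eta X$ to compress the outer layer. Define $\tilde f=0$ on $[0,\eps]$, $\tilde f(\sigma)=f\big(\frac{\sigma-\eps}{1-\eps}\big)$ on $[\eps,1]$, and $\tilde f=f$ on $[1,\infty)$. As $A$ is non-increasing, a change of variables gives
\[
\int_0^1A\,(\tilde f')^p\de\sigma\le(1-\eps)^{1-p}X\le(1+C_p\eps)X,
\qquad
\int_0^1e^{-\sigma}\tilde f^p\de\sigma\ge(1-2\eps)\int_0^1e^{-\sigma}f^p\de\sigma.
\]
Moreover, $\int_0^1e^{-\sigma}f^p\de\sigma\le f(1)^p\le\int_0^1(f')^p\de\sigma\le eX$. Combining these bounds with~\eqref{eq:stiff},
\[
\int_0^\infty A\,(\tilde f')^p\de\sigma-\mu\int_0^\infty e^{-\sigma}\tilde f^p\de\sigma\le\big(-\eta+C_p\eps+8e^2\eps\big)X\le0,
\]
provided that $\eps_p$ is small enough. The non-zero radial function $\tilde f(\sigma(x))$ vanishes outside the ball of radius $re^{-\eps/d}$. Hence the eigenvalue of this ball is at most $\lambda_{1,p}(E)$. This means that $\varrho(E)\le re^{-\eps/d}$, against~\eqref{eq:near_FK}.
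\end{proof}

\subsection{Proof of the lower bound}

The chambers of a competitor may have very different sizes. The following elementary lemma reduces the problem to chambers whose spectral radius is close to the average one.

\begin{lemma}\label{res:counting}
Let $p\in[1,\infty)$, $d\ge\max\{p,13\}$ and $\theta\in[\frac1d,1]$. Let $\varrho_1,\dots,\varrho_N>0$ and $J=\{i:\frac34\le\varrho_i\le\frac32\}$. If $\sum_{i=1}^N\varrho_i^d\le N$ and $\sum_{i\in J}\varrho_i^d\le\theta N$, then
\[
\frac1N\sum_{i=1}^N\varrho_i^{-p}\ge\theta^{-p/d}\Big(1-2\Big(\frac23\Big)^d\Big).
\]
\end{lemma}

\begin{proof}
By convexity of $x\mapsto x^{-p/d}$, for $i\in J$ we have
\[
\varrho_i^{-p}\ge\theta^{-p/d}\Big(1+\frac pd-\frac pd\,\frac{\varrho_i^d}{\theta}\Big).
\]
If $\varrho_i<\frac34$, then $\varrho_i^{-p}\ge(ed)^{p/d}\ge\theta^{-p/d}(1+p/d)$, because $(ed)^{1/d}\le\frac43$ for $d\ge13$. At most $(2/3)^dN$ indices satisfy $\varrho_i>\frac32$. Summing over all the other indices, the mean is at least $\theta^{-p/d}\big((1+\frac pd)(1-(\frac23)^d)-\frac pd\big)$, and the claim follows.
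\end{proof}

\begin{theorem}[Lower bound]\label{res:lower}
Let $p\in[1,\infty)$. For $d$ large enough, depending on $p$ only,
\[
\frac{\ell^-_{d,p}}{\lambda^*_{d,p}}\ge1+\frac{c_p}d\quad\text{if}\ p>1,
\qquad
\frac{\ell^-_{d,1}}{\lambda^*_{d,1}}\ge1+\frac{\log d-3\log\log d-C}{d}.
\]
\end{theorem}

\begin{proof}
Let $\Omega_N$ be the dilation of $\Omega$ with $|\Omega_N|=N\omega_d$. Let $(E_1,\dots,E_N)$ be an $N$-set of $\Omega_N$ with finite eigenvalues, which we may assume to satisfy~\eqref{eq:reduced}. Put $r_i=r(E_i)$ and $\varrho_i=\varrho(E_i)$, so that $\varrho_i\le r_i$ and $\sum_ir_i^d\le N$. By scaling,
\[
\frac1{\lambda^*_{d,p}}\Big(\frac{|\Omega|}N\Big)^{\frac pd}\LL^{\mathrm{mean},N}_{1,p}(\Omega)=\inf\frac1N\sum_i\varrho_i^{-p},
\]
the infimum being taken over all such $N$-sets. Let $J$ be as in Lemma~\ref{res:counting}. We bound $\sum_{i\in J}\varrho_i^d$ for $N$ large, uniformly in the $N$-set.

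\textit{Case $p=1$}. By~\eqref{eq:reduced}, $\varrho_i=r_i/(1+\dfc(E_i))$. Let $\eta=2(\log d)/d$, which is at most $\frac13$ for $d$ large, and let $J_0=\{i\in J:\dfc(E_i)\le\eta\}$. For $i\in J\setminus J_0$ we have $\varrho_i^d\le(1+\eta)^{-d}r_i^d\le r_i^d/d$. For $i\in J_0$ we have $r_i\in[\frac34,2]$. Theorem~\ref{res:density} with $s=64\log d$, together with~\eqref{eq:kappa}, gives $\sum_{i\in J_0}r_i^d\le CN(\log d)^3/d$ for $N$ large. Therefore
\[
\sum_{i\in J}\varrho_i^d\le\theta N,\qquad\theta=C\,\frac{(\log d)^3}{d}.
\]

\textit{Case $p>1$}. We choose the absolute constants $s\ge1$ and $\eta\in(0,1]$, in this order, so that the terms $Cse^{-s/32}$ and $Cs^2\eta$ in Theorem~\ref{res:density} are at most $\frac1{40}$. For $d$ large, and then for $N$ large, the other two terms are also at most $\frac1{40}$ when $F=\Omega_N$.

Let $J_0=\{i\in J:\varrho_i^d>e^{-\eps_p\eta}r_i^d\}$. For $i\in J_0$, Lemma~\ref{res:level} provides $F_i\subset E_i$ with $|F_i|\ge|E_i|/e$ and $\dfc(F_i)\le\eta$. For $d$ large,
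\[
\frac12\le\frac34\,e^{-1/d}\le r(F_i)\le\frac32\,e^{1/d}\le2.
\]
Theorem~\ref{res:density} applies to the cluster $(F_i)_{i\in J_0}$ and gives $\sum_{i\in J_0}r_i^d\le eN/10\le N/2$. Since $\varrho_i^d\le e^{-\eps_p\eta}r_i^d$ for $i\in J\setminus J_0$, we get
\[
\sum_{i\in J}\varrho_i^d\le e^{-\eps_p\eta}N+\big(1-e^{-\eps_p\eta}\big)\sum_{i\in J_0}r_i^d\le\theta N,\qquad\theta=\frac{1+e^{-\eps_p\eta}}2<1.
\]

In both cases $\theta\in[\frac1d,1]$ for $d$ large, and Lemma~\ref{res:counting} yields
\[
\frac{\ell^-_{d,p}}{\lambda^*_{d,p}}\ge\Big(1+\frac pd\log\frac1\theta\Big)\Big(1-2\Big(\frac23\Big)^d\Big).
\]
The last factor differs from $1$ by an exponentially small amount, so both estimates follow.
\end{proof}

\begin{remark}
The openness of $\Omega$ was never used in this section. The lower bounds hold for every bounded measurable set of positive measure.
\end{remark}

\section{Upper bound on the partition constants}\label{sec:upper}

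\subsection{Lattice packings}

We call a non-empty, bounded, open set $Q$ a \emph{packing set} if its translates by some lattice $L\subset\R^d$ of covolume one are pairwise disjoint. As $\eps\to0^+$, at least $(1-o(1))|\Omega|\eps^{-d}$ of the sets $\eps(Q+z)$, $z\in L$, are contained in $\Omega$. Each has eigenvalue $\eps^{-p}\lambda_{1,p}(Q)$. Hence
\begin{equation}\label{eq:packing}
\ell^+_{d,p}\le\lambda_{1,p}(Q)\qquad\text{for every packing set}\ Q.
\end{equation}
We choose the lattice by Siegel's mean value theorem~\cite{Sie45}. It implies that, for every non-negative integrable Borel function $\psi$ on $\R^d$, there is a lattice $L$ of covolume one with
\begin{equation}\label{eq:siegel}
\sum_{z\in L\setminus\{0\}}\psi(z)\le\int_{\R^d}\psi\de z.
\end{equation}

\subsection{The Cheeger case}

For $p=1$, it is enough to remove the overlaps from a sparse arrangement of balls.

\begin{proposition}\label{res:wet}
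Let $\delta\in(0,\frac14]$ and let $B$ be the centered ball of volume $\delta$. There is a packing set $Q\subset B$ with $|Q|\ge(1-2\delta)|B|$ and $\per(Q)\le(1+2\delta)\per(B)$.
\end{proposition}

\begin{proof}
The function
\[
\psi(z)=\frac{|B\cap(B+z)|}{|B|}+\frac{\HH^{d-1}(B\cap\partial(B+z))}{\per(B)}
\]
has integral $2\delta$. Let $L$ satisfy~\eqref{eq:siegel}, and let $Q$ be obtained by removing from $B$ the closed balls $\overline B+z$, $z\in L\setminus\{0\}$. The translates of $Q$ by $L$ are disjoint. The volume removed is at most $2\delta|B|$, and the boundary created has area at most $2\delta\per(B)$.
\end{proof}

\begin{remark}[Sharpness of Theorem~\ref{res:density}]
The set $Q$ has deficit at most $8\delta$, and its translates have density at least $\delta/2$. Conversely, for $d$ large and $\eta\in[\frac1d,\frac12]$, we can take $s=64\log(1/\eta)$ in Theorem~\ref{res:density}. Thus, in this range, the largest density of a packing by sets of equal volume and deficit at most $\eta$ lies between $\eta/16$ and $C\eta\log^3(1/\eta)$.
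\end{remark}

\subsection{The boundary layer of the eigenfunction of the ball}

For $p>1$, we use balls of volume \emph{one}, which overlap on a fixed fraction of their volume. This is affordable because the outer layer, which contains most of the volume, carries only a fraction $O(1/d)$ of the mass of the eigenfunction.

\begin{lemma}[Boundary layer]\label{res:layer}
Let $p\in(1,\infty)$ and $\beta>1/p$. Let $w>0$ be the first eigenfunction of the ball $B_r$ of volume one, with $\|w\|_{L^p}=1$. There is $C_{p,\beta}>0$ such that, for $d$ large enough in terms of $p$ and $\beta$,
\[
w(x)+\frac rd\,|\nabla w(x)|\le C_{p,\beta}\,d^{-1/p}\,e^{\beta\sigma(x)}\qquad\text{for}\ x\in B_r\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
The function $w$ is radial, strictly decreasing, and of class $C^1$ up to the boundary. Write $w=f(\sigma)$ and $\mu=(r/d)^p\lambda_{1,p}(B_r)$, so that $p^{-p}\le\mu\le4$. By~\eqref{eq:radial},
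\begin{equation}\label{eq:ode}
\big(A\,(f')^{p-1}\big)'=-\mu\,e^{-\sigma}f^{p-1},\qquad f(0)=0,\qquad f'>0.
\end{equation}

\textit{Step 1: the slope at the boundary}. Equation~\eqref{eq:ode} gives the Pohozaev identity
\[
\Big((p-1)A\,(f')^p+\mu\,e^{-\sigma}f^p\Big)'=\Big(1-\frac pd\Big)A\,(f')^p-\mu\,e^{-\sigma}f^p.
\]
We integrate over $(0,\infty)$, using that $\int e^{-\sigma}f^p=1$ and $\int A\,(f')^p=\mu$. This gives $(p-1)f'(0)^p=p\mu/d$. Since $A\,(f')^{p-1}$ is decreasing and $A\ge e^{-\sigma}$, we obtain
\begin{equation}\label{eq:slope}
f'(\sigma)\le f'(0)\,e^{\sigma/(p-1)}\le C_p\,d^{-1/p}\,e^{\sigma/(p-1)}.
\end{equation}

\textit{Step 2: the logarithmic derivative decreases}. Let $Y=f'/f$ and $W=Y^{p-1}$. By~\eqref{eq:ode},
\begin{equation}\label{eq:riccati}
W'=\Big(1-\frac pd\Big)W-(p-1)W^{\frac p{p-1}}-\mu\,e^{-p\sigma/d}.
\end{equation}
At any zero of $W'$ we have $W''=\frac pd\mu e^{-p\sigma/d}>0$. Hence, if $W'\ge0$ at some point, then $W$ increases from that point on. This is impossible, since $W>0$ and $W\to0$ as $\sigma\to\infty$. So $W$ and $Y$ are decreasing.

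\text{\itshape Step 3: conclusion}. Fix $\beta'\in(1/p,\beta)$. The function $R(y)=p^{-p}+(p-1)y^p-y^{p-1}$ vanishes at $y=1/p$ and is increasing afterwards. Hence there is $k>0$, depending on $p$ and $\beta'$, such that $R(y)\ge ky^p$ for $y\ge\beta'$. Since $\mu e^{-p\sigma/d}\ge p^{-p}-\sigma/d$, equation~\eqref{eq:riccati} gives $W'\le-R(Y)+\sigma/d$.

Let $\sigma_0=4(p-1)/(k\beta')$, and let $d$ be so large that $\sigma_0/d\le k(\beta')^p/2$. If $Y\ge\beta'$ on $(0,\sigma_0]$, then $W'\le-kY^p/2$ there, that is, $(1/Y)'\ge k/(2(p-1))$. This gives $1/Y(\sigma_0)\ge2/\beta'$, a contradiction. By Step~2, we thus have $f'\le\beta'f$ on $[\sigma_0,\infty)$. Using~\eqref{eq:slope} on $[0,\sigma_0]$, we conclude that
\[
f+f'\le C_{p,\beta}\,d^{-1/p}e^{\beta'\sigma}\qquad\text{on}\ [0,\infty).
\]
Since $(r/d)|\nabla w|=e^{\sigma/d}f'$, the claim holds as soon as $1/d\le\beta-\beta'$.
\end{proof}

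\subsection{Proof of the upper bound}

We separate the supports by subtracting from each function its largest neighbor. Differences of this kind are familiar in segregation problems, see~\cite{CTV03}.

\begin{theorem}[Upper bound]\label{res:upper}
Let $p\in[1,\infty)$. For $d$ large enough, depending on $p$ only,
\[
\frac{\ell^+_{d,p}}{\lambda^*_{d,p}}\le1+\frac{C_p}d\quad\text{if}\ p>1,
\qquad
\frac{\ell^+_{d,1}}{\lambda^*_{d,1}}\le1+\frac{\log d+C}{d}.
\]
\end{theorem}

\begin{proof}
\textit{Case $p=1$}. Let $Q$ be given by Proposition~\ref{res:wet} with $\delta=1/d$. Then
\[
h(Q)\le\frac{\per(Q)}{|Q|}\le\frac{1+2/d}{1-2/d}\,d^{1/d}\,\lambda^*_{d,1},
\]
and the claim follows from~\eqref{eq:packing}.

\textit{Case $p>1$}. Fix $\beta$, depending on $p$ only, with $\frac1p<\beta<\min\{1,\frac1{p-1}\}$. Let $w$ be as in Lemma~\ref{res:layer}, extended by zero to a Lipschitz function on $\R^d$. Let $\zeta=C_{p,\beta}\,d^{-1/p}e^{\beta\sigma}$ be the bound given by that lemma. For $x,y\in B_r\setminus\{0\}$, define
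\[
K(x,y)=\max\{\zeta(x),\zeta(y)\}^{p-1}\,\min\{\zeta(x),\zeta(y)\},
\]
and let $K=0$ elsewhere. As $|B_r|=1$, the choice of $\beta$ gives
\[
\iint K\de x\de y=\frac{C_p}{d}\int_0^\infty\int_0^\sigma e^{-(1-\beta(p-1))\sigma}\,e^{-(1-\beta)\sigma'}\de\sigma'\de\sigma\le\frac{C_p}d.
\]
Applying~\eqref{eq:siegel} to $\psi(z)=\int K(x,x+z)\de x$, we find a lattice $L$ of covolume one such that
\begin{equation}\label{eq:S}
\int_{\R^d}\Sigma\de x\le\frac{C_p}d,\qquad\text{where}\quad\Sigma(x)=\sum_{z\in L\setminus\{0\}}K(x,x+z).
\end{equation}
Now let
\[
\hat w(x)=\max_{z\in L\setminus\{0\}}w(x+z),\qquad v=(w-\hat w)_+.
\]
Both functions are Lipschitz. If $v(x)>0$, then $w(x)>w(x+z)$, and hence $v(x+z)=0$, for every $z\in L\setminus\{0\}$. So the translates of the open set $Q=\{v>0\}\subset B_r$ by $L$ are disjoint. We claim that, almost everywhere,
\begin{equation}\label{eq:loss}
v^p\ge w^p-p\,\Sigma,\qquad|\nabla v|^p\le|\nabla w|^p+p\,2^{p-1}\Big(\frac dr\Big)^p\Sigma.
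\end{equation}

Almost everywhere on $\{w=0\}\cup\{\hat w=0\}$ we have $v=w$ and $\nabla v=\nabla w$, so there is nothing to prove. At almost every other point $x$, there is $y\in(x+L)\cap B_r$, $y\ne x$, with $\hat w(x)=w(y)$ and $\nabla\hat w(x)=\nabla w(y)$. We distinguish two cases.

If $w(y)\ge w(x)$, then $\zeta(y)\ge\zeta(x)$. Here $v=0$ and $\nabla v=0$ almost everywhere, and $w(x)^p\le\zeta(y)^{p-1}\zeta(x)=K(x,y)$.

If $w(y)<w(x)$, then $\zeta(y)<\zeta(x)$. By the mean value theorem,
\begin{gather*}
w(x)^p-v(x)^p\le p\,w(x)^{p-1}w(y)\le p\,K(x,y),\\
|\nabla v(x)|^p\le\Big(|\nabla w(x)|+\frac dr\,\zeta(y)\Big)^p\le|\nabla w(x)|^p+p\,2^{p-1}\Big(\frac dr\Big)^pK(x,y).
\end{gather*}
This proves~\eqref{eq:loss}.

By~\eqref{eq:mu}, $(d/r)^p\le p^p\lambda^*_{d,p}$. Integrating~\eqref{eq:loss} and using~\eqref{eq:S}, we get
\[
\int v^p\de x\ge1-\frac{C_p}d,\qquad\int|\nabla v|^p\de x\le\lambda^*_{d,p}\Big(1+\frac{C_p}d\Big).
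\]
For $d$ large, $Q$ is therefore a packing set with $\lambda_{1,p}(Q)\le\lambda^*_{d,p}(1+C_p/d)$. We conclude by~\eqref{eq:packing}.
\end{proof}

\begin{remark}
The chambers constructed above are congruent open sets, and $v$ is a Lipschitz function vanishing outside $Q$. Hence Theorems~\ref{res:lower} and~\ref{res:upper} remain true if~\eqref{eqi:L} is restricted to open or quasi-open chambers, with the usual definition of the Dirichlet eigenvalue.
\end{remark}

\section{Asymptotics and nodal domains}\label{sec:asymptotics}

\subsection{Expansion of the constants}

Theorems~\ref{res:lower} and~\ref{res:upper} combine into the main result of the paper.

\begin{theorem}[High-dimensional asymptotics]\label{res:main}
Let $p\in[1,\infty)$, and let $d$ be large enough, depending on $p$ only. Let $\Omega\subset\R^d$ be non-empty, bounded and open. For each $N$, let $\Phi_N$ be a normalized reference function. Then every limit point $\ell$ of the sequence $(|\Omega|/N)^{p/d}\,\LL^{\Phi_N,N}_{1,p}(\Omega)$ satisfies
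\begin{align*}
c_p&\le d\,\Big(\frac{\ell}{\lambda^*_{d,p}}-1\Big)\le C_p&&\text{if}\ p>1,\\
\log d-3\log\log d-C&\le d\,\Big(\frac{\ell}{\lambda^*_{d,1}}-1\Big)\le\log d+C&&\text{if}\ p=1.
\end{align*}
\end{theorem}

\begin{proof}
Since each $\Phi_N$ is normalized, $\ell^-_{d,p}\le\ell\le\ell^+_{d,p}$. The claim follows from Theorems~\ref{res:lower} and~\ref{res:upper}.
\end{proof}

For $p=2$ and $p=1$, the result can be written explicitly. Let $a_1=-2.338\ldots$ be the first zero of the Airy function.

\begin{corollary}[The Caffarelli--Lin and Cheeger constants]\label{res:expansion}
For $d$ large, we have $c\le\ell^\pm_{d,2}-\lambda^*_{d,2}\le C$. As $d\to\infty$,
\begin{align*}
\ell^\pm_{d,2}&=\frac{\pi e}2\,d+2^{1/3}\pi e\,|a_1|\,d^{1/3}-\frac{\pi e}2\log d+O(1),\\
\ell^\pm_{d,1}&=\sqrt{2\pi ed}\,\Big(1+\frac{\log d}{2d}+O\Big(\frac{\log\log d}d\Big)\Big).
\end{align*}
\end{corollary}

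\begin{proof}
We have $\lambda^*_{d,1}=d\,\omega_d^{1/d}$ and $\lambda^*_{d,2}=j_\alpha^2\,\omega_d^{2/d}$, where $\alpha=d/2-1$ and $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$. Stirling's formula and~\cite[Sect.~10.21(vii)]{DLMF} give
\[
\omega_d^{2/d}=\frac{2\pi e}d\Big(1-\frac{\log d}d+O\Big(\frac1d\Big)\Big),\qquad j_\alpha=\alpha+2^{-1/3}|a_1|\,\alpha^{1/3}+O(\alpha^{-1/3}).
\]
In particular, $\lambda^*_{d,2}$ is of order $d$. It remains to insert these expansions in Theorems~\ref{res:lower} and~\ref{res:upper}.
\end{proof}

\subsection{Relation with Pleijel's theorem}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $\lambda_k$ be its $k$-th Dirichlet eigenvalue, and let $n_k$ be the number of nodal domains of a corresponding eigenfunction. The theorem of Pleijel~\cite{Ple56}, in the form valid in every dimension~\cite{BM82}, states that
\[
\limsup_{k\to\infty}\frac{n_k}k\le\mathrm{Pl}_d,\qquad\text{where}\quad\mathrm{Pl}_d=\frac{(2\pi)^d}{\omega_d\,(\lambda^*_{d,2})^{d/2}}.
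\]

\begin{corollary}[Dimension-free gain in Pleijel's bound]\label{res:pleijel}
There are absolute constants $c>0$ and $d_0$ such that, for every $d\ge d_0$ and every bounded Lipschitz domain $\Omega\subset\R^d$,
\[
\limsup_{k\to\infty}\frac{n_k}k\le(1-c)\,\mathrm{Pl}_d.
\]
\end{corollary}

\begin{proof}
It is enough to consider subsequences along which $n_k\to\infty$. The nodal domains form an $n_k$-set of $\Omega$ whose chambers have first eigenvalue at most $\lambda_k$. Hence
\[
\lambda_k\ge\LL^{\mathrm{mean},n_k}_{1,2}(\Omega)\ge\big(\ell^-_{d,2}-o(1)\big)\Big(\frac{n_k}{|\Omega|}\Big)^{2/d}.
\]
By Weyl's law, $|\Omega|\lambda_k^{d/2}/k\to(2\pi)^d/\omega_d$. Together with Theorem~\ref{res:lower}, this gives
\[
\limsup_{k\to\infty}\frac{n_k}k\le\mathrm{Pl}_d\,\Big(\frac{\lambda^*_{d,2}}{\ell^-_{d,2}}\Big)^{d/2}\le\mathrm{Pl}_d\,\Big(1+\frac{c_2}d\Big)^{-d/2}.
\]
The last factor is at most $(1+c_2/2)^{-1}<1$.
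\end{proof}

\begin{remark}[Limit of the method]
By Theorem~\ref{res:upper}, $(\lambda^*_{d,2}/\ell^+_{d,2})^{d/2}\ge e^{-C_2/2}$ for $d$ large. Consider any argument that uses only Weyl's law and the fact that the nodal domains are disjoint and have first eigenvalue $\lambda_k$. Such an argument cannot lower $\mathrm{Pl}_d$ by more than a constant factor, although the density of sphere packings decays exponentially with $d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBJ17} M.~Barchiesi, A.~Brancolini, and V.~Julin, \emph{Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality}, Ann. Probab. \textbf{45} (2017), 668--697.

\bibitem{BM82} P.~B\'erard and D.~Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 513--541.

\bibitem{Bob97} S.~G.~Bobkov, \emph{An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. \textbf{25} (1997), 206--214.

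\bibitem{BP18} V.~Bobkov and E.~Parini, \emph{On the higher Cheeger problem}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 575--600.

\bibitem{Bou15} J.~Bourgain, \emph{On Pleijel's nodal domain theorem}, Int. Math. Res. Not. IMRN (2015), 1601--1612.

\bibitem{BF19} D.~Bucur and I.~Fragal\`a, \emph{Proof of the honeycomb asymptotics for optimal Cheeger clusters}, Adv. Math. \textbf{350} (2019), 97--129.

\bibitem{BFVV18} D.~Bucur, I.~Fragal\`a, B.~Velichkov, and G.~Verzini, \emph{On the honeycomb conjecture for a class of minimal convex partitions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7149--7179.

\bibitem{CL07} L.~A.~Caffarelli and F.-H.~Lin, \emph{An optimal partition problem for eigenvalues}, J. Sci. Comput. \textbf{31} (2007), 5--18.

\bibitem{Car17} M.~Caroccia, \emph{Cheeger $N$-clusters}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~30.

\bibitem{Cen26} Y.~Cen, \emph{Boundary remainders and optimal convergence rates for planar spectral partitions}, preprint (2026), arXiv:2611.26638.

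\bibitem{CF02} A.~Cianchi and N.~Fusco, \emph{Functions of bounded variation and rearrangements}, Arch. Ration. Mech. Anal. \textbf{165} (2002), 1--40.

\bibitem{CTV03} M.~Conti, S.~Terracini, and G.~Verzini, \emph{An optimal partition problem related to nonlinear eigenvalues}, J. Funct. Anal. \textbf{198} (2003), 160--196.

\bibitem{Don14} H.~Donnelly, \emph{Counting nodal domains in Riemannian manifolds}, Ann. Global Anal. Geom. \textbf{46} (2014), 57--61.

\bibitem{Eld15} R.~Eldan, \emph{A two-sided estimate for the Gaussian noise stability deficit}, Invent. Math. \textbf{201} (2015), 561--624.

\bibitem{FMP09} N.~Fusco, F.~Maggi, and A.~Pratelli, \emph{Stability estimates for certain Faber--Krahn, isocapacitary and Cheeger inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009), 51--71.

\bibitem{GL22} Z.~Geng and F.~Lin, \emph{Large $m$ asymptotics for minimal partitions of the Dirichlet eigenvalue}, Sci. China Math. \textbf{65} (2022), 1--8.

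\bibitem{HHT09} B.~Helffer, T.~Hoffmann-Ostenhof, and S.~Terracini, \emph{Nodal domains and spectral minimal partitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 101--138.

\bibitem{KL78} G.~A.~Kabatiansky and V.~I.~Levenshtein, \emph{Bounds for packings on a sphere and in space}, Problems Inform. Transmission \textbf{14} (1978), 1--17.

\bibitem{Li26} Y.~Li, \emph{A proof of the polygonal Faber--Krahn inequality}, preprint (2026), arXiv:2611.27968.

\bibitem{LL01} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, RI, 2001.

\bibitem{Mag12} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, Cambridge, 2012.

\bibitem{NS26} M.~Novaga and L.~Song, \emph{Asymptotic isoperimetry for parallelohedra}, preprint (2026), arXiv:2611.34898.

\bibitem{DLMF} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, and C.~W.~Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, Cambridge, 2010.

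\bibitem{Ple56} \AA.~Pleijel, \emph{Remarks on Courant's nodal line theorem}, Comm. Pure Appl. Math. \textbf{9} (1956), 543--550.

\bibitem{Ran55} R.~A.~Rankin, \emph{The closest packing of spherical caps in $n$ dimensions}, Proc. Glasgow Math. Assoc. \textbf{2} (1955), 139--144.

\bibitem{SS24} G.~Saracco and G.~Stefani, \emph{On the $N$-Cheeger problem for component-wise increasing norms}, J. Math. Pures Appl. (2024), DOI 10.1016/j.matpur.2024.06.008.

\bibitem{Sie45} C.~L.~Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. (2) \textbf{46} (1945), 340--347.

\bibitem{Ste14} S.~Steinerberger, \emph{A geometric uncertainty principle with an application to Pleijel's estimate}, Ann. Henri Poincar\'e \textbf{15} (2014), 2299--2319.

\end{thebibliography}

\end{document}
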